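\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\size}[1]{\Vert #1\Vert}

\title{Deciding Confluence of Term Rewrite Systems Terminating
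Relative to Right-Linear Right-Shallow Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confluence is known to be decidable for terminating term rewrite systems
and, for different reasons, for ground, right-ground, and shallow
right-linear systems. We prove a common generalization of these results.
Confluence of $\cR\cup\cS$ is decidable whenever $\cS$ is right-linear and
right-shallow and $\cR$ terminates relative to $\cS$. The rules of $\cR$ may
have any shape, the two systems may overlap, and neither has to be left-linear
or confluent. In contrast, the normal form property (NFP) and uniqueness of
normal forms with respect to conversions (UNC) and reductions (UNR) are
undecidable for this class, even if $\cR$ is linear and $\cS$ is ground.
\end{abstract}

\section{Introduction}

This article is about deciding confluence of finite first-order term rewrite
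systems (TRSs). The problem is undecidable in general, and there are two main
lines of positive results.
\begin{itemize}
\item
Confluence of \emph{terminating} TRSs is decidable, by the critical pair
criterion of Knuth and Bendix~\cite{KB70}.
\item
Confluence of \emph{ground} TRSs is decidable~\cite{DHLT90,O87}, in cubic time
by the procedure of Felgenhauer~\cite{F18}. Decidability has been extended to
linear shallow systems~\cite{GTV03}, right-ground systems~\cite{GTV04,K05},
systems whose right-hand sides are ground terms or variables~\cite{GT04}, and
shallow right-linear systems~\cite{GT05}.
\end{itemize}
The first line allows rules of any shape, but no infinite reductions. The
second allows infinite reductions, but restricts every rule: in all the
classes listed, right-hand sides are linear and contain variables at depth at
most one. We call rules with such right-hand sides \emph{tame}.

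We join the two lines. Our main result, Theorem~\ref{thm:main}, states that
\begin{quote}\itshape
confluence is decidable for TRSs in which every infinite reduction
eventually uses only tame rules.
\end{quote}
Equivalently, the TRS is a union $\cR\cup\cS$ where $\cS$ is tame and $\cR$
terminates relative to $\cS$. Taking $\cS=\varnothing$ gives the terminating
systems, and taking $\cR=\varnothing$ covers all classes of the second line.
To our knowledge, the theorem is new already for ground $\cS$. Earlier
criteria based on relative termination need further hypotheses on linearity,
overlaps, or confluence of $\cS$ (Section~\ref{sec:rel}).

Critical pairs alone cannot give such a result, because the class contains
non-confluent systems that have none. Instead, we show that a confluent system
in the class has a finite \emph{abstraction}. This is a TRS in which the terms
that $\cS$ can keep generating are replaced by finitely many new constants. It
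terminates except for steps that rearrange the arguments of a single symbol,
and its confluence can be tested on finitely many terms. The main difficulty
is to verify an abstraction, since each of its rules makes a claim about
infinitely many terms. We reduce these claims to conditions on finitely many
test terms.

Section~\ref{sec:common} collects the tools, Section~\ref{sec:abs} develops the
abstraction, and Section~\ref{sec:cr} gives the decision procedure.
In Section~\ref{sec:undec} we show that the result does not carry over to
NFP, UNC, or UNR, although all three are decidable for terminating and for
ground systems. We also show there that none of the hypotheses of the main
theorem can be dropped. Related work and open questions follow in
Sections~\ref{sec:rel} and~\ref{sec:end}.

\section{Preliminaries}

We use standard notions of term rewriting~\cite{BN98} and bottom-up tree
automata~\cite{tata}. Terms are built from a finite signature $\Sigma$ and an
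infinite set $V$ of variables. Variables and constants have depth $0$, and
$|t|$ is the number of symbol occurrences in $t$. The \emph{arguments} of
$f(t_1,\dots,t_n)$ are $t_1,\dots,t_n$. All TRSs are finite. In a rule
$\ell\to r$, the term $\ell$ is not a variable and contains all variables
of~$r$.

A rule is \emph{tame} if it is right-linear and right-shallow. That is, its
right-hand side is a variable, or a term whose arguments are ground terms and
pairwise distinct variables. A TRS is tame if all its rules are. Tame steps
preserve linearity of terms. We say that $\cR$ \emph{terminates relative to}
$\cS$ if no reduction of $\cR\cup\cS$ contains infinitely many $\cR$-steps.

For a TRS $\cP$ and a finite non-empty set $X$ of terms, let
\[
D_\cP(X)=\{u\mid t\to_\cP^* u\text{ for all }t\in X\}
\]
be the set of common reducts of $X$, and let $D_\cP(t)=D_\cP(\{t\})$. A term is
\emph{confluent} if any two of its reducts are joinable, and a TRS is confluent
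if all terms are. A TRS has NFP if every term convertible to a normal form
reduces to it. It has UNC if convertible normal forms coincide, and UNR if no
term reduces to two distinct normal forms. Confluence implies NFP, which
implies UNC, which implies UNR.

Regular tree languages are effectively closed under Boolean operations, and
their emptiness is decidable. When an automaton reads terms with variables from
a fixed finite set, it treats them as constants. Deterministic automata need
not be complete.

\section{Common Elements}
\label{sec:common}

Until the end of Section~\ref{sec:cr}, we fix a TRS $\cT=\cR\cup\cS$, with
$\cR$ and $\cS$ disjoint, such that $\cS$ is tame and $\cR$ terminates relative
to $\cS$.

\begin{example}[running example]
\label{ex:run}
We illustrate the constructions on two systems $\cU$ and $\cV$, the first of
which is a variation of an example by Huet~\cite{H80}.
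\begin{align*}
\cR_\cU&=\{\m f(x,x)\to\m g(\m g(x)),\ \m f(x,\m g(x))\to\m a\}\\
\cS_\cU&=\{\m c\to\m g(\m c)\}\\[1ex]
\cR_\cV&=\{\m f(x,x)\to\m g(\m g(x)),\ \m f(x,\m g(x))\to\m g(\m g(x)),\
  \m h(\m c,y)\to\m f(y,y)\}\\
\cS_\cV&=\{\m c\to\m g(\m c),\ \m h(\m g(x),y)\to\m h(x,y)\}
\end{align*}
Relative termination follows by deleting all occurrences of $\m g$. This makes
the $\cS$-steps trivial and turns the $\cR$-rules into terminating ones. The
system $\cV$ is not terminating, left-linear, right-linear, or right-shallow,
and its two parts overlap.
\end{example}

\subsection{Recognizing Common Reducts}

Reducts under tame rules form regular languages~\cite{NT02,S88}. We need an
automaton with an additional property, so we include the construction.

\begin{lemma}
\label{lem:aut}
Let $\cP$ be tame, and let $K$ be a finite, subterm-closed set of terms that
contains the ground arguments of all right-hand sides of $\cP$. One can compute
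a tree automaton whose states are the non-empty subsets of $K$, such that
\begin{enumerate}
\item every transition $f(X_1,\dots,X_n)\to X$ satisfies
$f(D_\cP(X_1),\dots,D_\cP(X_n))\subseteq D_\cP(X)$;
\item every state $X$ accepts exactly $D_\cP(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the least set of transitions closed under the following rules. It can be
computed because there are finitely many possible transitions.
\begin{description}
\item[\normalfont(\emph{base})]
For $k=f(k_1,\dots,k_n)\in K$, add $f(\{k_1\},\dots,\{k_n\})\to\{k\}$.
\item[\normalfont(\emph{meet})]
Given $f(X_1,\dots,X_n)\to X$ and $f(Y_1,\dots,Y_n)\to Y$, add
$f(X_1\cup Y_1,\dots,X_n\cup Y_n)\to X\cup Y$.
\item[\normalfont(\emph{mono})]
Given $f(X_1,\dots,X_n)\to X$ and $X_i\subseteq Y_i$ for all $i$, add
$f(Y_1,\dots,Y_n)\to X$.
\item[\normalfont(\emph{rule})]
Let $\ell\to r\in\cP$, let $\psi$ map the variables of $\ell$ to states that
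accept some term, and suppose that $\ell\psi$ evaluates to $X$. If $r$ is a
variable, copy each transition with target $\psi(r)$ to one with target $X$.
If $r=g(r_1,\dots,r_n)$, add $g(Y_1,\dots,Y_n)\to X$, where $Y_i=\psi(r_i)$ if
$r_i$ is a variable and $Y_i=\{r_i\}$ otherwise.
\end{description}
The first three rules clearly preserve (1). In (\emph{rule}), property (1) for
the existing transitions gives $\ell\tau\in D_\cP(X)$, and hence
$r\tau\in D_\cP(X)$, whenever $\tau(x)\in D_\cP(\psi(x))$ for all variables $x$
of $\ell$. These sets are non-empty and $r$ is linear, so the new transitions
satisfy (1). It follows that $X$ accepts only terms of $D_\cP(X)$.

By (\emph{meet}), a term accepted in $X$ and in $Y$ is accepted in $X\cup Y$.
Suppose that $\ell\sigma$ is accepted in $X$. Let $\psi(x)$ be the union of the
states that an accepting run assigns to the occurrences of $x$. Then $\psi(x)$
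accepts $x\sigma$, and $\ell\psi$ evaluates to $X$ by (\emph{mono}). So
$r\sigma$ is accepted in $X$ by (\emph{rule}) and (\emph{base}). Hence the
language of each state is closed under rewriting. Therefore $\{k\}$ accepts all
of $D_\cP(k)$, and $X$ accepts all of $D_\cP(X)$.
\end{proof}

\subsection{Inert Terms}

A term is \emph{inert} if no $\cT$-reduction starting from it contains an
$\cR$-step. Reducts and subterms of inert terms are inert. By relative
termination, every term has an inert reduct.

\begin{lemma}
\label{lem:neg}
Inertness is decidable, and non-confluence of $\cT$ is semi-decidable.
\end{lemma}

\begin{proof}
A term $t$ is inert if and only if no term of $D_\cS(t)$ contains an
$\cR$-redex. Lemma~\ref{lem:aut} lets us compute a complete deterministic
automaton for $D_\cS(t)$. An accepted term contains an instance of $\ell$ if
and only if, for some assignment of reachable states to its variables, $\ell$
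evaluates to a state from which some context leads to a final state. This is
decidable, also for non-linear $\ell$.

The system $\cT$ is non-confluent if and only if two convertible inert terms
$s,t$ are not joinable, which means $D_\cS(\{s,t\})=\varnothing$. We can search
for such a pair.
\end{proof}

\begin{example}[continued from Example~\ref{ex:run}]
Although $\cU$ has no critical pairs, we have
$\m a\gets\m f(\m c,\m g(\m c))\gets\m f(\m c,\m c)\to\m g(\m g(\m c))$.
The two ends are inert and not joinable.
\end{example}

Let $\cS_0$ consist of the rules of $\cS$ for which all ground arguments of the
right-hand side are inert. The other rules of $\cT$ are called \emph{strict}.
For each strict rule $\ell\to r$ we compute a term $r^\bullet$ that is
reachable from $\ell$ by a reduction containing an $\cR$-step; for rules of
$\cR$ we take $r^\bullet=r$. For rules of $\cS_0$ we also put $r^\bullet=r$.
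Only $\cS_0$-steps are possible from an inert term.

From now on, $D$ stands for $D_{\cS_0}$, and $K$ is the set of subterms of the
ground arguments of right-hand sides of $\cS_0$. Let
\[
M=\bigcup_{k\in K}D(k).
\]
The terms of $M$ are ground and inert. The set $M$ is closed under rewriting
and, by Lemma~\ref{lem:aut}, under taking subterms.

\subsection{Almost Terminating Systems}
\label{sec:almost}

Next we treat the special case to which the abstraction will reduce the
problem. Let $Q$ be a finite set of new constants, called \emph{states}. An
\emph{abstract term} is a term over $\Sigma\cup Q$ and $V$. Its \emph{size}
$\size A$ counts the occurrences of symbols from $\Sigma\cup V$, so states have
size $0$.

\begin{definition}
A rule is \emph{level} if it is right-linear and each side has the form
$f(a_1,\dots,a_n)$ with $f\in\Sigma$, $n\ge0$, and $a_i\in Q\cup V$. A TRS
$\cB$ on abstract terms is \emph{almost terminating} if the roots of its
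left-hand sides are in $\Sigma$ and every infinite reduction eventually uses
only level rules.
\end{definition}

Let $\cB$ be almost terminating. We write $A\approx B$ if $A\to^*B\to^*A$. A
term is \emph{bottom} if all its reducts lie in its own $\approx$-class.

\begin{lemma}
\label{lem:cycle}
Every abstract term has finitely many reducts. If $A\to B$ and $A\approx B$,
then
\begin{enumerate}
\item the step uses a level rule, and $\size A=\size B$;
\item if it is a root step, every argument of $A$ outside $Q$ is matched by a
variable that occurs exactly once on each side of the rule;
\item if it takes place at or below position $p$, then $A|_p\approx B|_p$.
\end{enumerate}
In particular, subterms of bottom terms are bottom.
\end{lemma}

\begin{proof}
Level steps do not increase the size, so they produce finitely many reducts of
a given term. The first claim follows by K\"onig's lemma. A cycle can be
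repeated forever, which gives (1), and (2) restates the equality of sizes. For
(3), add up the numbers of reducts of the arguments outside $Q$. Along a cycle,
root steps preserve this sum and the other steps do not increase it. So the sum
is constant, and no argument leaves its class. Induction on $p$ completes the
proof.
\end{proof}

\begin{lemma}
\label{lem:bound}
Suppose that every left-hand side of $\cB$ has at most $m$ occurrences of
symbols from $\Sigma$. If all abstract terms of depth at most $2m$ are
confluent, then $\cB$ is confluent.
\end{lemma}

\begin{proof}
We first show that overlaps modulo $\approx$ are joinable:
\begin{quote}
$(*)$ Let $\ell\to r$ and $\ell'\to r'$ be rules, let $p$ be the position of a
symbol from $\Sigma$ in $\ell$, and let $\ell\sigma|_p\approx\ell'\sigma'$.
Then $r\sigma$ and $\ell\sigma[r'\sigma']_p$ are joinable.
\end{quote}
Let $Z$ consist of the classes of the subterms of $\ell\sigma$ and
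$\ell'\sigma'$ at the positions of $\Sigma$-symbols of $\ell$ and $\ell'$,
respectively. Define $\alpha(q)=q$ for states, and
$\alpha(f(B_1,\dots,B_n))=f(\alpha(B_1),\dots,\alpha(B_n))$ if the class of
$f(B_1,\dots,B_n)$ is in $Z$. Every other term is mapped to a variable that
stands for its class. Let $\theta$ replace these variables by representatives
of their classes. Then $\alpha(B)\theta\approx B$ for all $B$. Nested subterms
have different sizes and hence different classes, so $\alpha(B)$ has depth at
most $|Z|\le2m$.

Moreover, $B\approx B'$ implies $\alpha(B)\to^*\alpha(B')$, by induction on the
size. If the class is not in $Z$, the images are equal. Otherwise consider a
step within the class. For a step below the root, use
Lemma~\ref{lem:cycle}(3) and the induction hypothesis. A root step uses a level
rule, and the same rule relates the two images.

Write $\alpha\sigma$ for $x\mapsto\alpha(x\sigma)$. The term
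$\alpha(\ell\sigma)=\ell(\alpha\sigma)$ reduces to $r(\alpha\sigma)$. Its
subterm at $p$ reduces to $\alpha(\ell'\sigma')=\ell'(\alpha\sigma')$, so it
also reduces to $\ell(\alpha\sigma)[r'(\alpha\sigma')]_p$. By assumption these
two reducts are joinable. Applying $\theta$ proves $(*)$.

Now suppose that $\cB$ is not confluent. Choose a non-confluent term with the
fewest reducts, and among those one of least size. Let $\cC$ be its class. The
proper subterms of the members of $\cC$ are confluent. An \emph{exit} is a step
from $\cC$ to a term outside $\cC$. Every reduct outside $\cC$ is confluent, so
it reaches a unique class of bottom terms, its \emph{value}. We obtain a
contradiction by showing that all exits lead to the same value.

By Lemma~\ref{lem:cycle}, steps within $\cC$ only permute the classes of the
arguments outside $Q$. If these arguments are all bottom, then every exit is a
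root step, and we are done by $(*)$ with $p=\epsilon$.

Otherwise, for $A\in\cC$ let $A^*$ result from reducing each argument to a
bottom term. It is unique up to $\approx$ and lies outside $\cC$. If $A\to B$
below the root, then $B\to^*A^*$; if also $B\in\cC$, then $B^*\approx A^*$. If
$A\to B$ is a root step within $\cC$, then $A^*\to^*B^*$ by
Lemma~\ref{lem:cycle}(2). Thus all terms $A^*$ have the same value $v$, and
every exit below the root leads to $v$. It remains to consider a root exit
$\ell\sigma\to r\sigma$.
\begin{enumerate}
\item
Suppose that $x\sigma$ is not bottom for some variable $x$ of $\ell$. Let
$\tau$ result from $\sigma$ by reducing $x\sigma$ to a bottom term. The
reduction $\ell\sigma\to^*\ell\tau$ leaves $\cC$ by a step below the root, so
$\ell\tau$ has value $v$. Since $r\sigma\to^*r\tau\gets\ell\tau$, so does
$r\sigma$.
\item
Otherwise, let $\ell\sigma|_p$ be an innermost subterm that is not bottom. Then
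$p\neq\epsilon$, and $p$ is the position of a $\Sigma$-symbol in $\ell$. The
arguments of this subterm are bottom, so its class is left by a root step
$\ell'\sigma'\to r'\sigma'$. The term $\ell\sigma[r'\sigma']_p$ results from an
exit below the root and has value $v$. By $(*)$, so does $r\sigma$.\qedhere
\end{enumerate}
\end{proof}

\section{Abstraction}
\label{sec:abs}

In this section we construct almost terminating systems whose steps can be
simulated by $\cT$. Confluence of $\cT$ is not assumed.

\subsection{Frames}

Let $\Delta$ be the transitions of a deterministic tree automaton over $\Sigma$
with states $Q$. We regard $\Delta$ as a terminating and confluent TRS, and
write $A\nf$ for the $\Delta$-normal form of $A$. An abstract term $A$
represents the set $L(A)$ of terms $t$ over $\Sigma$ and $V$ with
$t\to_\Delta^*A$. Thus $L(x)=\{x\}$ and
$L(f(A_1,\dots,A_n))=f(L(A_1),\dots,L(A_n))$. The languages $L(q)$ are
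disjoint, and their union $L(Q)$ is closed under subterms.

Fix a set $V_0$ of as many variables as the largest arity in $\Sigma$, and a
bound $d\ge1$ on the depth of the left-hand sides of $\cT$. We use the
following finite sets of abstract terms.
\begin{itemize}
\item An \emph{atom} is an element of $Q\cup V_0$.
\item A \emph{cell} is a term $f(a_1,\dots,a_n)$ with $f\in\Sigma$ and atoms
$a_i$, in which no variable is repeated. Atoms and cells are called
\emph{basic} terms.
\item A \emph{pattern} is an abstract term of depth at most $d$ with variables
in $V_0$.
\end{itemize}
For a term $t$, let $\Pi(t)$ be the set of patterns $U$ with
$D(t)\cap L(U)\neq\varnothing$. This set can only shrink along $\cS_0$-steps.
Given a \emph{test term} $z_q\in L(q)$ for each state $q$, let $A[z]$ result
from replacing each $q$ in $A$ by $z_q$, and put $\Pi_A=\Pi(A[z])$.

\begin{definition}
The pair $(\Delta,z)$ is a \emph{frame} if
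\begin{itemize}
\item[(F1)] for each $k\in K$ there is a state $q$ with
$z_q\in D(k)\subseteq L(q)$;
\item[(F2)] $D(A[z])\subseteq L(q)$ whenever $A=q$ or $A\to q\in\Delta$;
\item[(F3)] $\Pi_B\subseteq\Pi_A$ whenever $A$ and $B$ are basic and
$B\in\Pi_A$.
\end{itemize}
A basic term $A$ is \emph{recurrent} if $A\in\Pi_B$ for every basic
$B\in\Pi_A$.
\end{definition}

By Lemma~\ref{lem:aut}, the sets $\Pi_A$ are computable and the three
conditions are decidable. In a frame, the relation $B\in\Pi_A$ is a preorder on
basic terms. Hence for every basic $A$, the set $\Pi_A$ contains a recurrent
term. If $A$ is recurrent, then each basic $B\in\Pi_A$ is recurrent and
satisfies $\Pi_B=\Pi_A$.

\begin{example}[continued from Example~\ref{ex:run}]
\label{ex:frame}
For both systems, $K=\{\m c\}$ and we can take $d=2$. A frame is given by
$\Delta=\{\m c\to q,\ \m g(q)\to q\}$ and $z_q=\m g^3(\m c)$. We have
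$\Pi_q=\{q,\m g(q),\m g(\m g(q))\}$, so the cell $\m c$ is not recurrent. For
$\cV$, the cell $\m h(q,y)$ is recurrent and $\m h(\m c,y)\in\Pi_{\m h(q,y)}$.
The reduction witnessing this inspects the whole test term, so it cannot simply
be repeated for another member of $L(q)$.
\end{example}

\subsection{From Test Terms to Arbitrary Terms}

Fix a frame. We show that the test terms are nevertheless representative. The
idea is to imitate a reduction from a test term for as long as possible. When
the imitation breaks down, the term at hand has become smaller, and we start
again. Since non-linear left-hand sides force us to join subterms, we work with
sets of terms in place of single terms.

For an atom $a$, an \emph{$a$-set} is a finite non-empty subset of $L(a)$. Its
\emph{weight} is the largest $|t|$ among its members $t\notin K\cup V_0$, or
$0$ if there are none. A set is \emph{light} if its weight is $0$, and
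\emph{heavy} otherwise. A \emph{filling} $\varphi$ of a pattern replaces each
occurrence of an atom $a$ by an $a$-set. It denotes the set $\sem\varphi$ of
terms obtained by replacing each of these sets $X$, independently, by a member
of $D(X)$. We say that $\varphi$ \emph{covers} $\psi$ if every term of
$\sem\psi$ is an $\cS_0$-reduct of a term of $\sem\varphi$. This relation is
transitive.

Light sets have the following property:
\begin{quote}
$(\dagger)$ If $X$ is light, $U$ is a pattern, and $u\in D(X)\cap L(U)$, then
$U$ has a filling $\psi$ by light sets with $u\in\sem\psi\subseteq D(X)$.
\end{quote}
Indeed, apply Lemma~\ref{lem:aut} to $K\cup V_0$ and read $\psi$ off a run that
accepts $u$ in $X$. The state found at an atom $a$ accepts a term of $L(a)$, so
it is an $a$-set by (F1).

Let $H(n)$ be the statement that, for every state $q$ and every $q$-set $X$ of
weight at most $n$,
\begin{itemize}
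\item[(i)] $D(X)\cap L(q)\neq\varnothing$, and
\item[(ii)] each non-atomic $U\in\Pi_q$ has a filling $\psi$ with
$\sem\psi\subseteq D(X)$, in which every set is light or has smaller weight
than $X$.
\end{itemize}
By (F1) we have $z_q\in D(X)$ for every light $q$-set $X$. Together with
$(\dagger)$ this proves $H(0)$.

\begin{lemma}
\label{lem:transfer}
Assume $H(n)$. Let $F$ be a cell, and let $\Gamma$ be a set of patterns, none
of them a state, such that $\Gamma\cap\Pi_B\neq\varnothing$ for every basic
$B\in\Pi_F$. Then every filling $\varphi$ of $F$ with weights at most $n$
covers a filling of a member of $\Gamma$ with weights at most $n$.
\end{lemma}

\begin{proof}
Say that $u=f(u_1,\dots,u_k)$ \emph{tracks} a filling
$\varphi'=f(X_1,\dots,X_k)$ of a cell $f(a_1,\dots,a_k)$ if $u_i\in D(X_i)$ for
light $X_i$ and $u_i\in D(z_{a_i})$ for heavy $X_i$. Then $u_i\in L(a_i)$ by
(F1) and (F2). Suppose in addition that the weights are at most $n$ and that
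$u\in L(U)$ for a pattern $U=f(U_1,\dots,U_k)$. We \emph{match} $U$ by
constructing a filling $\psi$ of $U$ with $\sem\psi\subseteq\sem{\varphi'}$,
one argument at a time.
\begin{itemize}
\item If $U_i$ is an atom, it equals $a_i$, and we use $X_i$.
\item If $U_i$ is not an atom and $X_i$ is light, we apply $(\dagger)$ to
$u_i$.
\item If $U_i$ is not an atom and $X_i$ is heavy, then $U_i\in\Pi_{a_i}$, and
$H(n)$ provides sets of smaller weight than $X_i$.
\end{itemize}

We prove the lemma for all cells at once, by induction on the multiset
$\mu(\varphi)$ of positive weights in $\varphi$. Since $F\in\Pi_F$, there is an
$\cS_0$-reduction from $F[z]$ to a term of $L(U)$ for some $U\in\Gamma$. We
follow this reduction and maintain a filling $\varphi'$ of a cell, such that
$\varphi$ covers $\varphi'$, $\mu(\varphi')=\mu(\varphi)$, and the current term
tracks $\varphi'$. Initially $\varphi'=\varphi$. Steps below the root require
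no change. If we reach the end of the reduction, then $U$ is not an atom, and
matching it proves the claim.

Consider a root step $\ell\sigma\to r\sigma$. For each variable $x$ of $\ell$,
the term $x\sigma$ lies in $L(a_x)$ for a unique atom $a_x$. Match the pattern
obtained from $\ell$ by replacing each $x$ by $a_x$, and let $Y_x$ be the union
of the sets placed at the occurrences of $x$. Its weight is at most $n$, so
$D(Y_x)\neq\varnothing$. Let $\varphi''$ result from $r$ by replacing each
variable $x$ by $Y_x$ and each ground argument $k$ by $\{k\}$. Every choice of
terms $\tau(x)\in D(Y_x)$ gives $\ell\tau\in\sem{\varphi'}$. As $r$ is linear,
it follows that $\varphi'$ covers $\varphi''$. Furthermore, $\varphi''$ is a
filling of a basic term $B$ with $r\sigma\in L(B)$, so $B\in\Pi_F$.

If $B$ is a variable, then $\Pi_B=\{B\}$, so $B\in\Gamma$ and we are done. If
$B$ is a state, then $\Gamma\cap\Pi_B$ contains a non-atomic pattern, and we
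are done by $H(n)$.

So let $B$ be a cell. For each variable $x$ of $r$ with heavy $Y_x$, choose an
occurrence of $x$ in $\ell$ whose set has the weight of $Y_x$. Call a heavy
argument of $\varphi'$ \emph{kept} if its position is a chosen occurrence. Each
heavy set of $\varphi''$ either has the weight of its own kept argument, or has
smaller weight than some heavy argument that is not kept. There are two cases.
\begin{enumerate}
\item
Some heavy argument is not kept. Then $\mu(\varphi'')<\mu(\varphi)$ in the
multiset order. Since $\Pi_B\subseteq\Pi_F$, the induction hypothesis applies
to $\varphi''$.
\item
All heavy arguments are kept. Then $\mu(\varphi'')=\mu(\varphi)$. If $Y_x$ is
heavy, $x\sigma$ is the term at a heavy argument and lies in $D(z_{a_x})$. If
$Y_x$ is light, all occurrences of $x$ lie in light arguments, and
$x\sigma\in D(Y_x)$ by construction. So $r\sigma$ tracks $\varphi''$, and we
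continue with $\varphi''$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:H}
$H(n)$ holds for all $n$.
\end{lemma}

\begin{proof}
Assume $H(n)$. Let $X$ be a $q$-set of weight $n+1$, and let $U\in\Pi_q$ be
non-atomic. For each $t\in X$ we find a filling $\psi_t$ of $U$ with weights at
most $n$ and $\sem{\psi_t}\subseteq D(t)$. If $\{t\}$ has weight at most $n$,
we use $H(n)$. Otherwise $t=f(t_1,\dots,t_k)\in L(F)$ for a transition
$F\to q$. By (F2), every basic $B\in\Pi_F$ is either $q$ or the left-hand side
of a transition to $q$. Hence $q\in\Pi_B$, and $U\in\Pi_B$ by (F3). So
Lemma~\ref{lem:transfer} applies to $f(\{t_1\},\dots,\{t_k\})$ and
$\Gamma=\{U\}$.

Taking the union of the fillings $\psi_t$ at each position proves (ii). For
(i), apply (ii) to the cell $U$ with $z_q\in L(U)$, and then part (i) of $H(n)$
to the sets of the resulting filling.
\end{proof}

\begin{proposition}
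\label{prop:uniform}
Every frame has the following properties.
\begin{enumerate}
\item For every abstract term $A$, any finitely many terms of $L(A)$ have a
common $\cS_0$-reduct in $L(A)$.
\item If $A$ is recurrent, then $\Pi_A\subseteq\Pi(t)$ for all $t\in L(A)$.
\item For every cell $F$ there is a recurrent $B\in\Pi_F$ with $B\in\Pi(t)$ for
all $t\in L(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply (i) at each occurrence of a state in $A$.

Next, let $F$ be a cell and let $\Gamma$ be any set of patterns that meets
$\Pi_B$ for all basic $B\in\Pi_F$. Then $\Gamma$ meets $\Pi(t)$ for all
$t\in L(F)$. To see this, replace each state in $\Gamma$ by the left-hand sides
of the transitions to it, apply Lemma~\ref{lem:transfer} to the filling given
by the arguments of $t$, and use (i) to choose a term from the result.

For a recurrent cell, (2) follows by taking $\Gamma=\{U\}$ with $U\in\Pi_A$.
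For a state it follows from Lemma~\ref{lem:H}, and for a variable it is
trivial. For (3), let $\Gamma$ be the set of recurrent members of $\Pi_F$.
Suppose that for each $B\in\Gamma$ there is a term $t_B\in L(F)$ with
$B\notin\Pi(t_B)$. By (1) these terms have a common reduct $t\in L(F)$. Then
$\Pi(t)$ misses $\Gamma$, a contradiction.
\end{proof}

\subsection{Abstract Rewrite Systems}

Let $\cE$ consist of the rules $A\to U$ where $A$ is recurrent and not a
variable, and $U\in\Pi_A$. These rules serve to expose redexes.

\begin{definition}
Let $\ell\to r\in\cT$, and let $\eta$ replace some variables of $\ell$ by
states and leave the others unchanged. If $(\ell\eta)\nf\notin Q$ and
$(\ell\eta)\nf\to_\cE^*\ell\eta$, then the rule
$(\ell\eta)\nf\to(r^\bullet\eta)\nf$ is \emph{derived} from $\ell\to r$.

A \emph{selection} $\beta$ assigns to each cell $F$ a recurrent member of
$\Pi_F$. It is \emph{sound} if $\beta(F)\in\Pi(t)$ for all cells $F$ and all
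$t\in L(F)$. For a set $\cJ$ of derived rules, let
\begin{align*}
\cA(\beta,\cJ)={}&\Delta\cup\cJ\cup\{F\to\beta(F)\mid F\text{ a cell}\}\\
&\cup\{F\to B\mid F\text{ a recurrent cell},\ B\in\Pi_F\text{ basic}\}.
\end{align*}
\end{definition}

There are finitely many derived rules and finitely many selections. At least
one selection is sound, by Proposition~\ref{prop:uniform}(3).

\begin{lemma}
\label{lem:sim}
Let $\beta$ be sound and $\cA=\cA(\beta,\cJ)$.
\begin{enumerate}
\item If $A\to_\cA^*B$, then every term of $L(A)$ has a $\cT$-reduct in $L(B)$.
\item No reduction of $\cA$ uses rules derived from strict rules infinitely
often, and $\cA$ is almost terminating.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(A,B)$ \emph{simulated} if every term of $L(A)$ reduces to a term
of $L(B)$, and \emph{strictly} simulated if the reduction can always be chosen
to contain an $\cR$-step. Both notions are closed under contexts. They are also
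closed under substitutions. Indeed, given a term of $L(A\theta)$, we can use
Proposition~\ref{prop:uniform}(1) to make the subterms at the occurrences of
each variable of $A$ equal. The result is $t\tau$ with $t\in L(A)$ and
$\tau(x)\in L(\theta(x))$, and we continue with the $\tau$-instance of the
reduction for $t$.

The rules of $\Delta$ are simulated by empty reductions. The rules of $\cE$ are
simulated by Proposition~\ref{prop:uniform}(2), and the rules $F\to\beta(F)$ by
soundness. The pair $(\ell,r^\bullet)$ is simulated for each rule of $\cT$, and
strictly so for a strict rule. By composition, the same holds for derived
rules. This proves (1). Since no $L(A)$ is empty, the first part of (2) follows
from relative termination.

Every other rule of $\cA$ has as its right-hand side a state, a variable, or a
linear term $f(a_1,\dots,a_n)$ with $a_i\in Q\cup V$. For rules derived from
$\cS_0$ this uses $K\subseteq L(Q)$. Such a rule is either level or decreases
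the size in each of its instances. Hence $\cA$ is almost terminating.
\end{proof}

\section{Deciding Confluence}
\label{sec:cr}

\subsection{Conditions for Confluence}

Proposition~\ref{prop:uniform} does not tell us which selection is sound. We
therefore test all of them.

\begin{definition}
\label{def:cert}
A \emph{certificate} for $\cT$ is a frame together with a set $\cJ$ of derived
rules such that, for every selection $\beta$, the following conditions hold in
$\cA(\beta,\cJ)$.
\begin{enumerate}
\item Every abstract term of depth at most $2m$ has finitely many reducts and
is confluent. Here $m$ is the largest number of occurrences of $\Sigma$-symbols
in a left-hand side.
\item The two sides of each rule of $\cT$ are joinable.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:sufficient}
If $\cT$ has a certificate, then it is confluent.
\end{lemma}

\begin{proof}
Take a sound selection $\beta$. By Lemmas~\ref{lem:sim} and~\ref{lem:bound},
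$\cA(\beta,\cJ)$ is confluent. Let $s$ and $t$ be convertible in $\cT$. By the
second condition they are convertible in $\cA(\beta,\cJ)$, so they have a
common abstract reduct $A$. Since $s\in L(s)$ and $t\in L(t)$, both have
$\cT$-reducts in $L(A)$. These are joinable by
Proposition~\ref{prop:uniform}(1).
\end{proof}

\begin{example}[continued from Example~\ref{ex:frame}]
For $\cV$, take
\[
\cJ=\{\m f(x,x)\to\m g(\m g(x)),\ \m f(x,\m g(x))\to\m g(\m g(x)),\
\m h(q,y)\to\m f(y,y),\ \m h(\m g(x),y)\to\m h(x,y)\}.
\]
The third rule is derived using $\m h(q,y)\to\m h(\m c,y)\in\cE$. The system
$\Delta\cup\cJ$ terminates. Its critical pairs arise from $\m f(q,\m g(q))$ and
$\m h(\m g(q),y)$, and they are joinable. It also joins the sides of all rules
of $\cV$ and of the remaining rules of $\cA(\beta,\cJ)$. Hence $\cV$ is
confluent. For $\cU$ the corresponding attempt fails, because
$\m f(q,\m g(q))$ reduces to both $\m a$ and $q$.
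\end{example}

\subsection{Existence of Certificates}

We use the following observation twice.
\begin{quote}
$(\ddagger)$ If all test terms lie in $M$ and $A$ is basic, then every term of
$D(A[z])$ is a variable or has only variables and members of $M$ as arguments.
\end{quote}
This follows by induction on the reduction. A root step either returns a
subterm of an argument, or builds a term whose arguments are such subterms and
members of $K$.

\begin{lemma}
\label{lem:frame}
If $\cT$ is confluent, then there is a frame whose test terms lie in $M$ and
for which every selection is sound.
\end{lemma}

\begin{proof}
Write $[u]$ for the convertibility class of $u$ in $\cT$. Let
$Q=\{[k]\mid k\in K\}$ and
\[
\Delta=\{f([u_1],\dots,[u_n])\to[u]\mid u=f(u_1,\dots,u_n)\in M\}.
\]
This automaton is finite. It is deterministic because convertibility is a
congruence, and $u\in L([u])$ for all $u\in M$. For each transition, fix one
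term $u\in M$ that gives rise to it.

Consider the families $z$ with $z_q\in M$ and $[z_q]=q$, and write $z\le z'$ if
$z'_q\in D(z_q)$ for all $q$. By confluence and inertness, finitely many
convertible terms of $M$ have a common $\cS_0$-reduct. So we can choose $z$
such that $z_{[w]}\in D(w)$ whenever $w$ is in $K$ or is an argument of one of
the fixed terms. The finitely many finite sets $\Pi(A[z])$, for basic $A$, can
only shrink as $z$ increases. We may therefore also assume
\begin{equation}
\label{eq:sat}
\Pi(A[z'])=\Pi(A[z])\qquad\text{for all basic $A$ and all $z'\ge z$.}
\end{equation}

Condition (F1) is immediate. For each transition $F\to q$, the term $F[z]$ is a
reduct of the fixed term, so it lies in $M$ and has class $q$. This gives (F2).

For (F3), let $A,B$ be basic and $t\in D(A[z])\cap L(B)$. By \eqref{eq:sat} it
suffices to reduce $t$ to $B[z']$ for some $z'\ge z$. This is trivial if $B$ is
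a variable. Otherwise $t\in L(G)$ for a cell $G$, by $(\ddagger)$. Joining the
ground arguments of $t$ with the test terms gives $G[z']\in D(t)$ for some
$z'\ge z$. If $B$ is a cell, then $B=G$. If $B$ is a state, then
$G\to B\in\Delta$, so $G[z']$ lies in $M$ and can be joined with $z_B$.

Thus $(\Delta,z)$ is a frame. Let $F$ be a cell and $t\in L(F)$. By
Proposition~\ref{prop:uniform}(1), the arguments of $t$ in $L(q)$ have a common
reduct with $z_q$. So $F[z']\in D(t)$ for some $z'\ge z$, and \eqref{eq:sat}
yields $\Pi_F\subseteq\Pi(t)$. Hence every selection is sound.
\end{proof}

For the rest of this subsection, assume that $\cT$ is confluent and take the
frame of Lemma~\ref{lem:frame}. Let $\cJ$ be the set of \emph{all} derived
rules, let $\beta$ be any selection, and put $\cA=\cA(\beta,\cJ)$. The next
lemma is a partial converse of Lemma~\ref{lem:sim}(1).

\begin{lemma}
\label{lem:lift}
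Every abstract term has an $\cA$-reduct $A$ such that $A[z]\to_\cT^*t$ implies
$A\to_\cA^*t\nf$.
\end{lemma}

\begin{proof}
First reduce the given term to a bottom term. Every step from a bottom term
lies on a cycle. So it has the properties in Lemma~\ref{lem:cycle}, and by
Lemma~\ref{lem:sim}(2) its rule is not derived from a strict rule.

An abstract term with root in $\Sigma$ can be written as $F\theta$, where $F$
is a cell and $\theta(x)\notin Q$ for all variables $x$ of $F$. We call $F$ its
cell. Apply $F\to\beta(F)$ at each such subterm, from the root downwards. These
steps preserve the size, so $\beta(F)$ is a cell with the same variables, and
the cells of the other subterms do not change. We obtain a bottom term $A$ in
which the cells of all subterms are recurrent. Call such terms \emph{settled}.
Subterms of settled terms are settled.

If $A$ is a state, the claim follows from inertness of $z_A$ and (F2). For
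settled terms outside $Q$, define
\[
E(x)=\{x\},\qquad
E(F\theta)=\{u\tau\mid u\in D(F[z]),\ \tau(x)\in E(\theta(x))
\text{ for all variables $x$ of $F$}\}.
\]
Clearly $A[z]\in E(A)$. It suffices to show that (a)~$A\to_\cA^*t\nf$ for all
$t\in E(A)$, and that (b)~$E(A)$ is closed under $\cT$-steps. Both proofs are
by induction on $A$. The case of a variable is trivial, so let $A=F\theta$ and
$t=u\tau$.

(a) By $(\ddagger)$ we have $u\in L(G)$ for a variable or cell $G\in\Pi_F$.
Since $F$ is recurrent, $F\to G\in\cA$. Writing $\tau\nf$ for
$x\mapsto\tau(x)\nf$, the induction hypothesis gives
\[
F\theta\to_\cA G\theta\to_\cA^*G(\tau\nf)\to_\Delta^*t\nf,
\]
which proves (a). This reduction preserves the size, so $G$ is a cell and
$t\notin L(Q)$. Moreover $G$ is recurrent and $\Pi_G=\Pi_F$. Each argument of
$t$ is either an argument of $u$ that lies in $M\subseteq L(Q)$, or a term
$\tau(x)\notin L(Q)$. Consequently, every subterm of $t$ outside $L(Q)$ belongs
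to $E(A')$ for some settled $A'\notin Q$.

(b) A step inside $\tau(x)$ is covered by the induction hypothesis, because $u$
is linear. A step inside an argument from $M$ is an $\cS_0$-step of $u$. It
remains to consider a root step $t=\ell\sigma\to r\sigma$. Let $\eta(x)=q$ if
$x\sigma\in L(q)$, and $\eta(x)=x$ if $x\sigma\notin L(Q)$. We claim that
\begin{equation}
\label{eq:expose}
(\ell'\eta)\nf\to_\cE^*\ell'\eta
\qquad\text{for every subterm $\ell'$ of $\ell$ with $\ell'\sigma\notin L(Q)$.}
\end{equation}
We use induction on $\ell'$. For a variable there is nothing to show. Let
$\ell'=g(\ell_1,\dots,\ell_k)$. By (a), we can write $\ell'\sigma=u'\tau'$ with
$u'\in D(F'[z])\cap L(G')$, for recurrent cells $F',G'$ with
$\Pi_{F'}=\Pi_{G'}$. The states of $G'$ stand at exactly those positions $i$
where $\ell_i\sigma\in L(Q)$. Replace each of them by $\ell_i\eta$. The result
is a pattern $U$ with $u'\in L(U)$, so $G'\to U\in\cE$. Apply this rule at the
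root of $(\ell'\eta)\nf=g((\ell_1\eta)\nf,\dots,(\ell_k\eta)\nf)$, and apply the
induction hypothesis to the other arguments. This proves \eqref{eq:expose}.

Taking $\ell'=\ell$, we see that $(\ell\eta)\nf\to(r^\bullet\eta)\nf$ is a
derived rule. With the substitution $x\mapsto(x\sigma)\nf$, it applies at the
root of $t\nf$, which is bottom by (a). Hence $\ell\to r\in\cS_0$. By
Lemma~\ref{lem:cycle}(2), every argument of $t$ outside $L(Q)$ is matched by a
variable that occurs only once in $\ell$. These are precisely the arguments
$\tau(x)$, so $u$ is already an instance of $\ell$. Thus $u\to_{\cS_0}u''$ for
a term $u''$ with $u''\tau=r\sigma$, and $r\sigma\in E(A)$.
\end{proof}

\begin{lemma}
\label{lem:necessary}
If $\cT$ is confluent, then it has a certificate.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:uniform}(1), each $L(A)$ lies within one
convertibility class of $\cT$. By Lemma~\ref{lem:sim}(1), this class is
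invariant under $\cA$-steps. Suppose that two abstract terms have the same
class, and let $A$ and $B$ be their reducts from Lemma~\ref{lem:lift}. The
terms $A[z]$ and $B[z]$ are convertible, so they have a common reduct $t$. Then
$t\nf$ is a common reduct of $A$ and $B$.

It follows that $\cA$ is confluent and joins the sides of each rule of $\cT$.
Every term has finitely many reducts by Lemmas~\ref{lem:sim}
and~\ref{lem:cycle}. As $\beta$ was arbitrary, we have a certificate.
\end{proof}

\subsection{Checking Confluence}

\begin{theorem}
\label{thm:main}
There is an algorithm that, given TRSs $\cR$ and $\cS$ such that $\cS$ is
right-linear and right-shallow and $\cR$ terminates relative to $\cS$, decides
whether $\cR\cup\cS$ is confluent.
\end{theorem}

\begin{proof}
Compute $\cS_0$, $K$, and the terms $r^\bullet$, using Lemma~\ref{lem:neg}.
Being a frame is decidable, and being a derived rule is semi-decidable. The
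conditions of Definition~\ref{def:cert} are semi-decidable as well, since they
concern finitely many selections and, up to renaming, finitely many terms. So
we can search for a certificate. By Lemmas~\ref{lem:sufficient}
and~\ref{lem:necessary}, this search succeeds if and only if $\cR\cup\cS$ is
confluent. Run it in parallel with the search of Lemma~\ref{lem:neg}, which
succeeds in exactly the remaining cases.
\end{proof}

\begin{remark}
The partition need not be part of the input. Moving a rule from $\cR$ to $\cS$
preserves relative termination, so we may let $\cS$ consist of all tame rules.
This gives the formulation in the introduction.
\end{remark}

\section{Undecidable Extensions}
\label{sec:undec}

\subsection{Normal Form Properties}

For terminating TRSs, each of NFP, UNC, and UNR is equivalent to confluence.
For ground TRSs, all three are decidable in polynomial time, and UNC even in
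almost linear time~\cite{F18}. These two facts cannot be combined.

\begin{theorem}
NFP, UNC, and UNR are undecidable for TRSs $\cR\cup\cS$ where $\cS$ is ground
and $\cR$ is linear and terminates relative to $\cS$.
\end{theorem}

\begin{proof}
Let $(u_1,v_1),\dots,(u_n,v_n)$ be an instance of Post's correspondence problem
over $\{0,1\}$, and regard the letters as unary symbols. For $1\le i\le n$,
$j\in\{1,2\}$, and $b\in\{0,1\}$, take the rules
\begin{align*}
\cS:\quad&\m c\to\m a_i(\m c),\qquad
 \m c\to\m a_i(\m p(\m e_j,\m e_j)),\qquad \m e_j\to\m e_j,\\
\cR:\quad&\m a_i(\m p(x,y))\to\m p(u_i(x),v_i(y)),\\
&\m f(\m p(b(x),b(y)))\to\m f(\m p(x,y)),\qquad
 \m f(\m p(\m e_j,\m e_j))\to\m o_j.
\end{align*}
The system $\cR$ is linear, non-erasing, and orthogonal. It terminates, since
each step decreases the pair (number of symbols $\m a_i$, total number of
symbols) lexicographically. Below, $w$ ranges over words in the symbols
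$\m a_i$.

No step increases the number of occurrences of $\m c$, so every reduction uses
the second kind of $\cS$-rule finitely often. After the last such step, replace
each maximal subterm $w(\m c)$ by $\m c$. The $\cS$-steps become trivial, and
the $\cR$-steps remain $\cR$-steps. Hence $\cR$ terminates relative to $\cS$.

If the instance has a solution, then $\m f(\m c)$ reduces to the normal forms
$\m o_1$ and $\m o_2$, and UNR fails. It remains to show that NFP holds if
there is no solution.

Every reduct of $w(\m c)$ has root $\m c$, $\m a_i$, or $\m p$. As there is no
solution, every reduct of $\m f(w(\m c))$ has root $\m f$. All these reducts
contain $\m c$ or some $\m e_j$, so they are reducible. Call a subterm
occurrence \emph{marked} if it is a reduct of some $\m f(w(\m c))$, or a reduct
of some $w(\m c)$ that is not an argument of $\m f$ or of any $\m a_i$. Every
term containing $\m c$ has a marked subterm. A marked subterm strictly below a
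contracted redex lies at or below a variable of the rule, by inspection of the
left-hand sides. The rule retains that variable as an argument of $\m p$, $0$,
or $1$. Hence having a marked subterm is preserved by all steps, and no term
containing $\m c$ has a normal form.

On terms without $\m c$, the union acts as the orthogonal system $\cR$ together
with trivial steps, so these terms are confluent. Therefore the set of terms
that reduce to a given normal form is closed under reduction, and hence under
conversion. This is NFP.
\end{proof}

\subsection{Weaker Hypotheses}

Neither restriction on $\cS$ can be dropped from Theorem~\ref{thm:main}, even
for $\cR=\varnothing$. Confluence is undecidable for flat TRSs~\cite{MOJ06},
which are right-shallow. It is also undecidable for string rewrite systems in
which both sides of each rule have length two~\cite{SW08}, and these are linear
TRSs with variables at depth two. Finally, termination of $\cR$ alone is not
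enough.

\begin{proposition}
Confluence of $\cR\cup\{\m c\to\m s(\m c)\}$ is undecidable for linear,
terminating $\cR$.
\end{proposition}

\begin{proof}
Take a deterministic two-counter machine, with its instruction labels as
constants, initial label $\m i$, and halting label $\m h$. An instruction $l$
that increments the first counter and jumps to $l'$ becomes
$\m k(\m s(w),l,x,y)\to\m k(w,l',\m s(x),y)$. A zero test with decrement
becomes $\m k(\m s(w),l,\m 0,y)\to\m k(w,l',\m 0,y)$ and
$\m k(\m s(w),l,\m s(x),y)\to\m k(w,l'',x,y)$. The second counter is treated in
the same way. Let $\cR$ consist of these rules and
\[
\m k(w,\m h,x,y)\to\m o,\qquad \m d\to\m k(\m c,\m i,\m 0,\m 0),\qquad
\m d\to\m o.
\]
A lexicographic path order shows that $\cR$ terminates. Without the rule
$\m d\to\m o$, the union is orthogonal. If the machine halts on empty counters,
that rule does not change the reachability relation, so the union is confluent.
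Otherwise $\m o$ and $\m k(\m c,\m i,\m 0,\m 0)$ are not joinable.
\end{proof}

\section{Related Work}
\label{sec:rel}

\subsection{Ground and Shallow Systems}

Felgenhauer's procedure for ground systems~\cite{F18}, which builds on
\cite{CGN01,T02}, represents convertibility by a deterministic automaton, the
congruence closure, and compares it with a description of reachability. Our
automaton $\Delta$ plays the same role. It cannot be computed in the same way,
so we guess it, and it has to describe convertibility only when the system is
confluent. The minimal counterexample arguments and the handling of non-linear
left-hand sides through sets of joinable terms go back to work on right-ground
and shallow systems~\cite{GT04,GT05,GTV04}. The saturation in
Lemma~\ref{lem:aut} is a variant of known constructions~\cite{NT02,S88}. All
these decision procedures restrict the shape of every rule.

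\subsection{Relative Termination}

Geser~\cite{G91} used relative termination to obtain confluence criteria. The
result closest to ours is due to Klein and Hirokawa~\cite{KH12}. They assume
that $\cS$ is confluent, that $\cR$ terminates relative to $\cS$, and that the
two systems do not overlap each other even after linearization. Confluence of
the union is then equivalent to joinability of the critical pairs of $\cR$
modulo $\cS$. They allow rules of any shape in $\cS$, but their criterion
involves unification modulo $\cS$ and is not a decision procedure in general.
Further sufficient criteria, with linearity requirements on all or some of the
rules, are given in~\cite{AT12,HM11,LDJ14}.

\subsection{Rewriting Modulo Equations}

Lemma~\ref{lem:bound} is related to the Church-Rosser test of Jouannaud and
Kirchner~\cite{JK86}, which assumes termination modulo an equational theory
with finite classes and a finite complete unification algorithm. That test does
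not apply here. Already $\m c\to\m g(\m c)$ has an infinite class, and
$\m h(\m c)\to\m h(\m g(\m c))$ terminates relative to this rule but not modulo
it. Level rules may be erasing, so they can have infinite classes as well.

\section{Conclusion}
\label{sec:end}

We have shown that confluence is decidable for TRSs that terminate relative to
their right-linear, right-shallow rules. The class contains the terminating,
ground, right-ground, and shallow right-linear systems. It also separates
confluence from NFP, UNC, and UNR, which are undecidable for it.

As with the theorem of Knuth and Bendix, the termination hypothesis is a
promise about the input and has to be established separately. Our procedure
consists of two unbounded searches, and we claim no complexity bound for it. An
implementation would construct the frame from the automaton of
Lemma~\ref{lem:aut} and would replace the test of Lemma~\ref{lem:bound} by a
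computation of overlaps. We leave open whether $\cS$ may also contain
associativity and commutativity rules for some symbols, and whether its
right-linearity can be traded for left-linearity in the presence of an
arbitrary relatively terminating $\cR$.

\end{document}
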